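\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}[teo]{\sc Corollary}
\newtheorem{lemma}[teo]{\sc Lemma}
\newtheorem{proposition}[teo]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\bn}{\mathbf n}

\title[Weak asymptotics for Nikishin systems]{Weak asymptotics for Nikishin systems of arbitrary length with discrete components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit zero distribution of multiple orthogonal polynomials for Nikishin systems generated by any number of varying measures, discrete or continuous, lying alternately on the two real half-axes. All ray sequences of multi-indices are allowed. The limit is given by a vector equilibrium problem with external fields and constraints, and nothing is assumed about its solution. In particular, we remove both additional hypotheses from the theorem of Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein on two measures, which solves a problem posed by them. We also show that one of those hypotheses can never hold, and we obtain $n$th root asymptotics.
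\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 42C05, 30E10; Secondary: 31A15, 41A21.

\section{Introduction}

The systems introduced by E.~M.~Nikishin \cite{Nik} are built by iterated Cauchy transforms from measures on a chain of intervals in which neighbours do not overlap. Here the chain is $\R_+,\R_-,\R_+,\dots$, so neighbouring supports may meet both at the origin and at infinity. We reflect every second measure and work on $(0,\infty)$ only. Write
\[
(T_\sigma g)(x)=\int\frac{g(t)\,d\sigma(t)}{x+t}.
\]

\begin{defi}
Let $\sigma_1,\dots,\sigma_m$ be positive Borel measures on $(0,\infty)$ with infinite supports, such that the functions $f_1=1$ and $f_k=T_{\sigma_2}\cdots T_{\sigma_k}1$, $2\le k\le m$, are finite on $(0,\infty)$. The measures $s_k=f_k\sigma_1$ form the \emph{Nikishin system} generated by $\vec\sigma=(\sigma_1,\dots,\sigma_m)$.
\end{defi}

Up to signs, this is the usual system generated by $\sigma_1,\check\sigma_2,\sigma_3,\check\sigma_4,\dots$, where $\check\sigma$ is the image of $\sigma$ under $x\mapsto-x$. For a multi-index $\bn=(n_1,\dots,n_m)$ of positive integers put
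\[
|\bn|=n_1+\dots+n_m,\qquad K=|\bn|+\max_j n_j .
\]
We always assume that $\int(1+x)^{K-1}ds_k<\infty$ for all $k$. Then there is a unique monic polynomial $Q_\bn$ of degree $|\bn|$ with
\begin{equation}\label{orth}
\int x^lQ_\bn(x)\,ds_k(x)=0,\qquad 0\le l<n_k,\quad k=1,\dots,m,
\end{equation}
and its zeros lie in $[0,\infty)$ (Lemma \ref{normal}). Call $\bn$ \emph{decreasing} if $n_1\ge\dots\ge n_m$. In this case let $\Psi_0=Q_\bn$ and $\Psi_j=T_{\sigma_j}\Psi_{j-1}$ be the functions of the second kind. The function $\Psi_{j-1}$ has exactly $N_j=n_j+\dots+n_m$ positive zeros (Lemma \ref{second}). We denote by $Q_{\bn,j}$ the monic polynomial with these zeros, so that $Q_{\bn,1}=Q_\bn$.

For regular measures on compact intervals, the limit distribution of these zeros was found by Gonchar, Rakhmanov and Sorokin \cite{GRS} in terms of the vector equilibrium problem of \cite{GR}. Fidalgo Prieto and L\'opez Lagomasino proved that Nikishin systems are perfect by reducing arbitrary multi-indices to decreasing ones. They did so in \cite{FL1} for compact supports, and in \cite{FL2} for unbounded ones under moment conditions on all the generating measures. For a single discrete measure, Rakhmanov \cite{Rak} discovered that the nodes impose an upper constraint on the equilibrium measure; see also \cite{DS,KW,KR,B}.

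The closest work is that of Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein \cite{ALM}. They take $m=2$, $\bn=(n,n)$, an absolutely continuous $\sigma_1$ and a discrete $\sigma_2$, and they solve the corresponding equilibrium problem, which has a constraint $\tau$ on the second component. Their Theorem 2.2 gives the contracted zero distribution under conditions on the measures and two further hypotheses on the solution $(\lambda_1,\lambda_2)$:
\begin{equation}\label{extra}
0\notin\supp(\tau-\lambda_2),\qquad \int y^\alpha\,d\lambda_2(y)<\infty\quad\text{for some }\alpha>1/2 .
\end{equation}
They observe that their examples violate the second hypothesis, and they leave its removal as an open problem. Special weights have been handled by other means. Pollaczek weights were treated by a generating function \cite{Sor} and by Riemann--Hilbert analysis \cite{ALM2}. Bessel weights were treated by Riemann--Hilbert analysis \cite{KMW}, and the associated particle system by large deviations \cite{HK2}. We know of no general theorem free of \eqref{extra}.

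We prove such a theorem for every $m$, every ray of multi-indices and any mixture of discrete and continuous components. The proof has three steps.
\begin{enumerate}
\item The variational inequalities are obtained locally, by testing orthogonality against the polynomial itself with some zeros deleted. This is a classical device (compare \cite[Chapter 1]{StT}), and it needs no information at infinity.
\item The same test, applied at all scales, gives inequalities for truncated logarithmic moments. The Nikishin interaction matrix turns them into tightness.
\item An arbitrary multi-index is sorted by rank-one perturbations of the generating measures. This is a deformation of the inversion of Cauchy transforms used in \cite{FL1}, and it parallels the fact that permutation flags are limits of totally positive flags \cite{Lu}.
\end{enumerate}

Section 2 contains the statements and Section 3 the examples. Section 4 treats the scalar case, and Sections 5--7 contain the proofs of the main results.

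\section{Statement of the main results}

The logarithmic potential, energy and mutual energy are denoted by $U^\mu$, $I(\mu)$ and $I(\mu,\nu)$. The letter $\Delta$ stands for a nondegenerate compact interval in $(0,\infty)$, and $|\Delta|$ for its length. Supports are taken relative to $(0,\infty)$. Constants $C,c>0$ do not depend on $n$ and may change from line to line.

A \emph{constraint} is a measure $\tau$ on $(0,\infty)$ of one of two kinds. Either $\tau$ is locally finite and $U^{\tau|_\Delta}$ is continuous for every $\Delta$, or $\tau\equiv\infty$. In the latter case $\nu\le\tau$ and $\supp(\tau-\nu)=(0,\infty)$ for every finite measure $\nu$. Put
\[
E_k(\sigma,\Delta)=\min\Big\{\int_\Delta q^2\,d\sigma:\ q\text{ monic of degree }k\Big\}.
\]
This is nonincreasing in $k$ when $|\Delta|\le1$.

\begin{defi}
Let $\varphi$ be continuous on $(0,\infty)$ and let $\tau$ be a constraint. A sequence of locally finite measures $(\sigma_n)$ is \emph{regular with data} $(\varphi,\tau)$ if the following two conditions hold.
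\begin{itemize}
\item[(R1)] $\limsup_n\frac1n\#(\Delta\cap\supp\sigma_n)\le\tau(\Delta)$ for every $\Delta$.
\item[(R2)] For every $\varepsilon>0$, each $x>0$ has a neighbourhood such that, for all $\Delta$ in it and all $0<\kappa<\tau(\Delta)$,
\[
\limsup_n\Big|\frac1n\log E_{[\kappa n]}(\sigma_n,\Delta)+\varphi(x)-2\kappa\log\frac{|\Delta|}4\Big|\le\varepsilon .
\]
\end{itemize}
\end{defi}

Thus $\sigma_n$ acts locally like $e^{-n\varphi}dx$ on polynomials of the degrees that $\tau$ permits. This is a local version, for varying measures, of the class {\bf Reg} of \cite{StT}. Proposition \ref{criteria} shows that the customary continuous and discrete weights are regular.

Let $n\to\infty$ through a set of integers. For each $n$ take a system $\vec\sigma_n=(\sigma_{1,n},\dots,\sigma_{m,n})$ and a multi-index $\bn=\bn(n)$, with
\[
n_j/n\to p_j\ge0,\qquad p_1+\dots+p_m>0 .
\]
Let $\theta_j$ be the sum of the $m-j+1$ smallest of the numbers $p_1,\dots,p_m$. Our assumptions are the following.
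\begin{itemize}
\item[(I)] For each $j$, the sequence $(\sigma_{j,n})_n$ is regular with data $(\varphi_j,\tau_j)$, where $\varphi_j$ is bounded below and $|\tau_j|>\theta_j$.
\item[(II)] $\int(1+x)^{K-2}d\sigma_{1,n}\le e^{Cn}$, and $\int(1+x)^{-2}d\sigma_{j,n}\le e^{Cn}$ for $j\ge2$.
\end{itemize}

Let $\mathfrak M$ be the set of vectors $\vec\mu=(\mu_1,\dots,\mu_m)$ of positive measures on $(0,\infty)$ such that
\[
|\mu_j|=\theta_j,\qquad \mu_j\le\tau_j,\qquad \int\log(1+x)\,d\mu_j<\infty,\qquad I(\mu_j)<\infty .
\]
With $\mu_0=\mu_{m+1}=0$, define
\begin{gather*}
J(\vec\mu)=\sum_{j=1}^m\Big(I(\mu_j)-I(\mu_j,\check\mu_{j+1})+\int\varphi_j\,d\mu_j\Big),\\
W_j^{\vec\mu}(x)=2U^{\mu_j}(x)-U^{\mu_{j-1}}(-x)-U^{\mu_{j+1}}(-x)+\varphi_j(x).
\end{gather*}
Problems of this weakly admissible type were studied in \cite{HK1}. For a polynomial $P$ write $\nu_n(P)=\frac1n\sum_{P(y)=0}\delta_y$, counting multiplicities.

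\begin{teo}\label{main}
Assume {\rm(I)} and {\rm(II)}. Then $J$ has a unique minimizer $\vec\lambda$ in $\mathfrak M$. For each $j$ with $\theta_j>0$ there is a constant $w_j$ such that
\begin{equation}\label{EL}
W_j^{\vec\lambda}\le w_j\ \text{ on }\supp\lambda_j,\qquad W_j^{\vec\lambda}\ge w_j\ \text{ on }\supp(\tau_j-\lambda_j).
\end{equation}
Moreover,
\[
\nu_n(Q_\bn)\to\lambda_1
\]
weakly, that is, against all bounded continuous functions on $[0,\infty)$. If the multi-indices are decreasing, then $\nu_n(Q_{\bn,j})\to\lambda_j$ weakly for all $j$.
\end{teo}

The limit does not depend on the order of $p_1,\dots,p_m$. The exponent in (II) cannot be lowered by $\varepsilon n$ (Remark \ref{sharp}). Raising it by $\varepsilon n$ gives more.

\begin{teo}\label{root}
Assume {\rm(I)}, {\rm(II)} and
\begin{itemize}
\item[(III)] $\int_1^\infty x^{K+\varepsilon n}\,d\sigma_{1,n}\le e^{Cn}$ for some $\varepsilon>0$.
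\end{itemize}
Then the zeros of $Q_\bn$ are uniformly bounded, and $|Q_\bn|^{1/n}\to\exp(-U^{\lambda_1})$ locally uniformly in $\C\setminus[0,\infty)$.
\end{teo}

We now specialize to the setting of \cite{ALM}. Let $\sigma_1'(x)dx$ have finite moments. Let $0<t_k\nearrow\infty$ and $\beta_k>0$, with $\sum\beta_k/t_k<\infty$. Let $d_n\ge1$, with $d_n^{1/n}\to1$. The contracted polynomials of \cite{ALM} are, after reflection of the second one, those of the system
\[
d\sigma_{1,n}=\sigma_1'(d_nx)\,dx,\qquad \sigma_{2,n}=\sum_k\beta_k\delta_{\xi_{k,n}},\qquad \xi_{k,n}=t_k/d_n .
\]
Consider the following conditions.
\begin{itemize}
\item[(i)] For each $\Delta$ there is $\rho>0$ such that the nodes $\xi_{k,n}\in\Delta$ are at least $\rho/n$ apart.
\item[(ii)] For each $\Delta$, the nodes $\xi_{k,n}\in\Delta$ have masses $\beta_k\ge e^{-o(n)}$, uniformly.
\item[(iii)] $\frac1n\sum_k\delta_{\xi_{k,n}}\to\tau$ vaguely on $(0,\infty)$, and $|\tau|>1$.
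\item[(iv)] For some $\alpha<1$ and some continuous $\varphi$, we have $\frac1n\log(x^\alpha\sigma_1'(d_nx))\to-\varphi(x)$ locally uniformly on $[0,\infty)$. For some $\varepsilon>0$, we have $x^\alpha\sigma_1'(d_nx)\le x^{-(4+\varepsilon)n}$ when $n$ and $x$ are large.
\item[(v)] $\supp\tau=(0,\infty)$; each $\tau|_{(0,R]}$ is finite and has a continuous potential; $\int\log(1+y^2)d\tau=\infty$; and
\[
\lim_{\delta\to0}\limsup_{x\to\infty}\int_{x-\delta}^{x+\delta}\log\frac1{|x-y|}\,d\tau(y)=0 .
\]
\end{itemize}
All five follow from assumptions (i)--(iv) of \cite[Section 2]{ALM}. Take $(\varphi_1,\tau_1)=(\varphi,\infty)$ and $(\varphi_2,\tau_2)=(0,\tau)$. For $(\theta_1,\theta_2)=(2,1)$, under (iv) and (v), Theorem 2.1 of \cite{ALM} states that
\begin{equation}\label{w20}
W_2^{\vec\lambda}\le0\ \text{ on }(0,\infty),\qquad W_2^{\vec\lambda}=0\ \text{ on }\supp(\tau-\lambda_2).
\end{equation}
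We use \eqref{w20} only in part (b) below and in Proposition \ref{never}.

\begin{cor}\label{two}
Assume {\rm(i)--(iv)}.

{\rm(a)} The conclusions of Theorems \ref{main} and \ref{root} hold whenever $n_1+n_2=2n$ and $n_1/n$ converges. In particular, Theorem 2.2 of \cite{ALM} is true without either of the hypotheses \eqref{extra}.

{\rm(b)} Assume also {\rm(v)}, let $\bn=(n,n)$, and put
\[
d\rho_n=\frac{Q_{\bn,1}^2(x)\,d\sigma_{1,n}(x)}{|Q_{\bn,2}(-x)|},\qquad A_n=|\rho_n|,\qquad
B_n=\int\frac{Q_{\bn,2}^2(t)\,(T_{\rho_n}1)(t)}{|Q_{\bn,1}(-t)|}\,d\sigma_{2,n}(t).
\]
Then $A_n^{1/n}\to e^{-w_1}$, $B_n^{1/n}\to e^{-w_1}$, and $|Q_{\bn,2}|^{1/n}\to\exp(-U^{\lambda_2})$ locally uniformly in $\C\setminus[0,\infty)$.
\end{cor}

The limits of $A_n^{1/n}$ and $B_n^{1/n}$ are those left conditional in the closing remark of \cite{ALM}. We do not claim an analogue of (b) for $m>2$. Finally, the integral condition fails not only in the examples of \cite{ALM}, but for all data admitted there.

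\begin{proposition}\label{never}
Under {\rm(iv)} and {\rm(v)}, with $(\theta_1,\theta_2)=(2,1)$, we have $\int\sqrt y\,d\lambda_2(y)=\infty$.
\end{proposition}

\section{Examples}

\subsection{Criteria for regularity}

\begin{proposition}\label{criteria}
{\rm(a)} Let $d\sigma_n=e^{-n\varphi_n}d\mu$, where $\mu$ is locally finite, $\mu'>0$ a.e., and $\varphi_n$ converges locally uniformly on $(0,\infty)$ to a continuous $\varphi$. Then $(\sigma_n)$ is regular with data $(\varphi,\infty)$.

{\rm(b)} Let $\sigma_n$ have a locally finite support $X_n$, and let $\frac1n\sum_{\xi\in X_n}\delta_\xi$ converge vaguely to a locally finite constraint $\tau$. Suppose that for a continuous $\varphi$ and every $\Delta$ we have $\frac1n\log\sigma_n(\{\xi\})+\varphi(\xi)\to0$ uniformly in $\xi\in X_n\cap\Delta$, and
\begin{equation}\label{rakh}
\frac1{n^2}\sum_{\xi\ne\xi'\in X_n\cap\Delta}\log\frac1{|\xi-\xi'|}\to I(\tau|_\Delta).
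\end{equation}
Then $(\sigma_n)$ is regular with data $(\varphi,\tau)$.
\end{proposition}

Condition \eqref{rakh} is Rakhmanov's separation condition; see \cite{KR,B}.

{\bf Proof.} Part (a) follows from the Erd\H os--Tur\'an theorem, by which $E_k(\mu,\Delta)^{1/2k}\to|\Delta|/4$; see \cite[Chapter 4]{StT}.

In (b), condition (R1) is clear. Let $|\Delta|\le1$ and $\eta=\max_\Delta U^{\tau|_\Delta}$. By Dini's theorem, $\eta\to0$ as $\Delta$ shrinks to a point. Also $\tau(\Delta)\log(1/|\Delta|)\le\eta$, so the last term in (R2) is negligible. The upper bound in (R2) now follows from $E_k(\sigma_n,\Delta)\le\sigma_n(\Delta)$.

For $\xi\in X_n\cap\Delta$ let $u_n(\xi)=\frac1n\sum\log(1/|\xi-\xi'|)$, summed over the other nodes $\xi'\in\Delta$. Truncating the kernel and using Dini's theorem gives $u_n\ge U^{\tau|_\Delta}-o(1)$ uniformly. By \eqref{rakh}, the two sides have the same mean in the limit. Hence $u_n\le\eta+o(1)$ at all but $o(n)$ nodes. If $k=[\kappa n]$ and $\kappa<\tau(\Delta)$, choose $k+1$ such nodes and let $\omega$ be the monic polynomial vanishing at them. For monic $q$ of degree $k$ we have $\sum q(\xi)/\omega'(\xi)=1$, the sum being over the chosen nodes, and $|\omega'(\xi)|\ge e^{-nu_n(\xi)}$. So $|q|\ge e^{-n(\eta+o(1))}$ at one of them, which gives the lower bound. \hfill$\Box$

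\subsection{Multiple Pollaczek polynomials}
Here $\sigma_1'(x)=1/\sinh(\pi\sqrt x/2)$, the nodes $t_k$ are the odd squares, $\beta_k=4/\pi$ and $d_n=4n^2$. Conditions (i)--(v) hold with $\varphi=\pi\sqrt x$ and $d\tau=dx/(2\sqrt x)$; compare \cite[Section 3.3]{ALM}. The first nodes are only $O(n^{-2})$ apart, so it matters that (i) asks for nothing at the origin. Corollary \ref{two} recovers Sorokin's result \cite{Sor} and extends it to all rays.

\subsection{Longer chains}
For any $m$ and $0<c<1$, take
\[
\sigma_{1,n}=\sum_{k\ge1}c^k\delta_{k/n},\qquad \sigma_{j,n}=\sum_{k\ge1}k^{-1}\delta_{k/n}\quad(j\ge2).
\]
Then (I)--(III) hold on every ray, with $\varphi_1=x\log(1/c)$, $\varphi_j=0$ for $j\ge2$, and $d\tau_j=dx$. Any of these measures may be replaced by $xe^{-nV(x)}dx$, where $V$ is a nonconstant polynomial with positive leading coefficient. The data of that component are then $(V,\infty)$, and neighbouring supports may touch at the origin.

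\section{Scalar case}

In this section, limits of zero counting measures are taken on the compact set $[0,\infty]$, so they may charge $0$ and $\infty$. For a polynomial $P$ with positive zeros put $P^*=P/|P(-1)|$. As in \cite{HK1,ALM}, we use a modified potential:
\[
|P^*(z)|=\prod_{P(y)=0}\frac{|z-y|}{1+y},\qquad \U^\nu(z)=\int\log\frac{1+y}{|z-y|}\,d\nu(y).
\]
The kernel equals $0$ at $y=\infty$. If $\nu_n(P_n)\to\nu$, then $\frac1n\log|P_n^*|\to-\U^\nu$ locally uniformly in $\C\setminus[0,\infty)$.

If $\nu\le\tau$ on $(0,\infty)$ and $\tau$ is a locally finite constraint, then $\U^\nu$ is continuous on $(0,\infty)$. Indeed, $U^{\nu|_\Delta}=U^{\tau|_\Delta}-U^{(\tau-\nu)|_\Delta}$ is both lower and upper semicontinuous.

\subsection{The variational inequalities}
Let $(\mu_n)$ be regular with data $(\psi,\tau)$.

\begin{lemma}\label{lower}
Let $P_n$ have positive zeros, and let $\nu_n(P_n)\to\nu$, where $\nu\le\tau$ on $(0,\infty)$. Put $W=2\U^\nu+\psi$. For every $x_1\in\supp(\tau-\nu)$ and every neighbourhood $O$ of $x_1$,
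\[
\liminf_n\frac1n\log\int_O(P_n^*)^2\,d\mu_n\ge-W(x_1).
\]
If $|\nu|<|\tau|$, there is such a point $x_1$ with $W(x_1)<\infty$.
\end{lemma}

{\bf Proof.} The last assertion is clear. Let $W(x_1)<\infty$ and $\varepsilon>0$. We claim that there are arbitrarily short intervals $\Delta\subset\inte\Delta'$ centred at $x_1$, with $\nu(\partial\Delta')=0$, and a number $\kappa$ such that
\[
\nu(\Delta')<\kappa<\tau(\Delta),\qquad \kappa\log\frac4{|\Delta|}<\varepsilon,\qquad \U^{\nu'}\le\U^\nu(x_1)+\varepsilon\ \text{ on }\Delta,
\]
where $\nu'=\nu-\nu|_{\Delta'}$. Note that the kernel of $\U$ is positive for $|x-y|\le1$.

Suppose first that $\tau$ is locally finite. Then $\nu(\Delta)<\tau(\Delta)$, the product $\tau(\Delta)\log(4/|\Delta|)$ tends to $0$ as $\Delta$ shrinks, and $\U^\nu$ is continuous. So it suffices to take $\Delta'$ slightly larger than $\Delta$.

If $\tau\equiv\infty$, let $\Delta'$ and $\Delta$ have radii $\delta$ and $\eta\delta$. Then $|x-y|\ge(1-\eta)|x_1-y|$ for $x\in\Delta$ and $y\notin\Delta'$, so the third condition holds for a fixed small $\eta$. Since $\U^\nu(x_1)<\infty$, we have $\nu(\Delta')\log(1/\delta)\to0$ as $\delta\to0$. Hence $\kappa=\nu(\Delta')+\delta$ works for small $\delta$. This proves the claim.

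Write $P_n=q_nR_n$, where the monic factor $q_n$ carries the zeros in $\Delta'$. For large $n$ we have $\deg q_n\le[\kappa n]$, so
\[
\int_\Delta(q_n^*)^2d\mu_n\ge(1+\max\Delta')^{-2\kappa n}E_{[\kappa n]}(\mu_n,\Delta).
\]
Also $\frac1n\log|R_n^*|\to-\U^{\nu'}$ uniformly on $\Delta$. By (R2), the lower limit in question is at least $-W(x_1)-C\varepsilon$. \hfill$\Box$

\medskip

From now on $Q_n$ has degree $N=O(n)$, its zeros are simple and positive, and $\nu_n(Q_n)\to\nu$. We assume that $Q_n$ is orthogonal with respect to $\mu_n$ to all polynomials of lower degree, with absolutely convergent integrals, and that $\mu_n$ has infinite support.

Let $r$ be a real polynomial of degree at most $k$. Let $q$ be a monic divisor of $Q_n$ of degree $2k+2$ whose zeros lie in an interval $\Delta$. Then $Q_n$ is orthogonal to $r^2Q_n/q$, and $q>0$ off $\Delta$. Therefore
\begin{equation}\label{key}
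\int\frac{r^2Q_n^2}{|q|}\,d\mu_n\le2\int_\Delta\frac{r^2Q_n^2}{|q|}\,d\mu_n .
\end{equation}

\begin{proposition}\label{local}
We have $\nu\le\tau$ on $(0,\infty)$. The function $W=2\U^\nu+\psi$ satisfies $W(x_0)\le W(x_1)$ whenever $x_0\in\supp\nu$ and $x_1\in\supp(\tau-\nu)$.
\end{proposition}

{\bf Proof.} Any two zeros of $Q_n$ are separated by a point of $\supp\mu_n$. Hence (R1) gives $\nu\le\tau$.

We may assume that $x_0\neq x_1$. Fix $L,\varepsilon>0$. Take a short interval $\Delta$ with $x_0\in\inte\Delta$, and a compact neighbourhood $O$ of $x_1$ disjoint from $\Delta$. Let $0<2\kappa<\nu(\inte\Delta)$ and $k=[\kappa n]$. For large $n$ we can apply \eqref{key} with $r$ extremal for $E_k(\mu_n,\Delta)$. The zeros of $r$ and $q$ lie in $\Delta$, so $r^2/|q|\ge c^{k+1}$ on $O$, where $c=c(\Delta,O)$. Thus
\[
c^{k+1}\int_O(Q_n^*)^2d\mu_n\le2E_k(\mu_n,\Delta)\max_\Delta\frac{(Q_n^*)^2}{|q|}.
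\]
Let $\U_L$ be the potential whose kernel is the minimum of $L$ and the kernel of $\U$. This kernel is continuous on $\Delta\times[0,\infty]$. Estimating factor by factor, we get
\begin{equation}\label{descent}
\frac{(Q_n^*)^2}{|q|}\le\frac{(Q_n^*)^2}{|q^*|}\le\exp\big((2k+2)L-2n\,\U_L^{\nu_n(Q_n)}\big).
\end{equation}
Lemma \ref{lower} and (R2) now yield
\[
\kappa\log c-W(x_1)\le-\psi(x_0)+\varepsilon+2\kappa L-2\min_\Delta\U_L^\nu .
\]
Let $\kappa\to0$, then shrink $\Delta$ to $x_0$, and finally let $\varepsilon\to0$ and $L\to\infty$. \hfill$\Box$

\subsection{Behaviour at the origin and at infinity}
Let $(\sigma_n)$ be regular with data $(\varphi,\tau)$, and let
\begin{equation}\label{mu}
d\mu_n(x)=\frac{h_n(x)\,d\sigma_n(x)}{|R_n^*(-x)|},\qquad \min(x,1/x)\le h_n(x)\le\max(x,1/x).
\end{equation}
Here $R_n$ has degree $M=O(n)$ and positive zeros, and $\nu_n(R_n)\to\gamma$. Then $(\mu_n)$ is regular with data $(\psi,\tau)$, where $\psi(x)=\varphi(x)-\U^\gamma(-x)$.

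For $y\in[0,\infty]$ and $s\ge0$ put
\[
\chi(s,y)=\min(s,\log^+y),\qquad \chi(-s,y)=\min(s,\log^+(1/y)).
\]
For real $s$ let $\ell_\nu(s)=\int\chi(s,y)\,d\nu(y)$, and let $\ell_P(s)$ be the sum of $\chi(s,y)$ over the zeros $y$ of $P$.

\begin{proposition}\label{tails}
Let $|\nu|<|\tau|$. Suppose that for a fixed $k$ there are polynomials $r_n$ of degree $k$ with positive zeros such that
\begin{equation}\label{tailhyp}
\int(r_n^*)^2(1+x)^{2N-M-2k-2}\,d\sigma_n\le e^{Cn}.
\end{equation}
Then $2\ell_\nu-\ell_\gamma$ is bounded above on $\R$.
\end{proposition}

{\bf Proof.} For $x=e^s$ and $s^+=\max(s,0)$ we have $\max(x,y)/\max(1,y)=e^{s^+-\chi(s,y)}$. Consequently,
\[
\frac{|x-y|}{1+y}\le e^{s^+-\chi(s,y)}\le2\,\frac{x+y}{1+y}.
\]
Put $d=2k+2$ and $\Phi=2\ell_{Q_n}-\ell_{R_n}$. Let $q$ vanish at $d$ consecutive zeros of $Q_n$, and let $\Delta$ be their convex hull. Since $\ell_q(s)\le d|s|$ and $h_n(x)\le e^{|s|}$, we obtain
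\[
\frac{(Q_n^*(x))^2\,h_n(x)}{|q^*(x)|\,|R_n^*(-x)|}\le e^{Cn}(1+x)^{2N-M-d}\,e^{-\Phi(s)+(d+1)|s|}.
\]
On the other hand, $|q^*(x)|\le(1+x)^d$. So Lemma \ref{lower}, applied to $r_nQ_n$, gives
\[
\int\frac{(r_n^*Q_n^*)^2}{|q^*|}\,d\mu_n\ge e^{-Cn}
\]
for large $n$, uniformly in $q$. By \eqref{key} and \eqref{tailhyp}, the interval $\Delta$ therefore contains a point $e^s$ with
\begin{equation}\label{good}
\Phi(s)\le C_1n+(d+1)|s|,
\end{equation}
where $C_1>0$ does not depend on $n$ or $q$. Note that \eqref{good} also holds at $s=0$.

Let $(s',s'')$ be a component of the open set where \eqref{good} fails. We treat the case $0\le s'<s''\le\infty$; the other case is symmetric. By the above, fewer than $d$ zeros of $Q_n$ lie in $(e^{s'},e^{s''})$. Let $\ell$ be $\ell_{Q_n}$ with the terms of these zeros omitted. On $[s',s'']$ the function $\ell$ is affine, and it is constant if $s''=\infty$. The function $\ell_{R_n}$ is concave and nondecreasing there.

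Hence $2\ell(s)-\ell_{R_n}(s)-(d+1)s$ is convex, is at most $C_1n$ at the finite endpoints, and is nonincreasing if $s''=\infty$. So it is at most $C_1n$ throughout. Restoring the omitted terms, we conclude that
\[
\Phi(s)\le C_1n+(3d+1)|s|\qquad\text{for all }s\in\R .
\]
Now fix $s$, divide by $n$ and let $n\to\infty$, using the continuity of $\chi(s,\cdot)$ on $[0,\infty]$. \hfill$\Box$

\begin{rem}\label{sharp}
Take $m=1$ and $\bn=n$, so that $K=2n$. For $0<\varepsilon<1$ let
\[
d\sigma_n=e^{-nx}dx+n^{-(2-\varepsilon)n}1_{[n,2n]}\,dx .
\]
Then (I) holds, and $\int(1+x)^{K-\varepsilon n}d\sigma_n\le e^{Cn}$. Nevertheless, a positive proportion of the zeros escapes to infinity.

Indeed, suppose that for infinitely many $n$ at least $(1-\varepsilon/4)n$ zeros lie in a fixed interval $[0,Y]$. Then \eqref{key} with $k=0$ gives $\int(Q_n^*)^2(1+x)^{-2}d\sigma_n\le C^n$. On $[n,2n]$, each of these zeros contributes a factor at least $cn$ to $|Q_n^*|$. The remaining factor has modulus $1$ at $-1$, so its norm in $L^2[n,2n]$ is at least $c^n$. The same integral is therefore at least $c^nn^{\varepsilon n/2}$, a contradiction.
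\end{rem}

\section{Proof of Theorems \ref{main} and \ref{root}: decreasing multi-indices}

The following lemma is due to \cite{GRS} for compact supports. We include the proof because our integrability assumptions are weaker than those of \cite{FL2}. Write $Q_j=Q_{\bn,j}$, $Q_0=Q_{m+1}=1$ and $N_{m+1}=0$.

\begin{lemma}\label{second}
Let $\bn$ be decreasing.

{\rm(a)} The polynomial $Q_\bn$ exists and is unique, and $\Psi_{j-1}$ has exactly $N_j$ distinct positive zeros.

{\rm(b)} $Q_j$ is orthogonal to all polynomials of lower degree with respect to
\[
\frac{h_j(x)\,d\sigma_j(x)}{Q_{j-1}(-x)Q_{j+1}(-x)},
\]
where $h_1=1$ and $h_j=\pm T_\rho1$ for some positive measure $\rho$ when $j\ge2$.

{\rm(c)} A form $\sum a_kf_k$ with real polynomials $a_k$ of degree less than $n_k$, not all zero, has fewer than $|\bn|$ distinct positive zeros.
\end{lemma}

{\bf Proof.} Let $\Psi_0$ be any real polynomial of degree at most $|\bn|$ that satisfies \eqref{orth}. Put $f_{j,j}=1$ and $f_{j,k}=T_{\sigma_{j+1}}\cdots T_{\sigma_k}1$ for $k>j$. We claim that, with absolute convergence,
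\begin{equation}\label{orthj}
\int x^l\Psi_{j-1}f_{j,k}\,d\sigma_j=0,\qquad l<n_k,\quad k\ge j.
\end{equation}
For $j=1$ this is \eqref{orth}. If it holds for $j$, and if $k>j$ and $l<n_k\le n_j$, then
\[
t^l\Psi_j(t)=\int\frac{(-x)^l\Psi_{j-1}(x)}{x+t}\,d\sigma_j(x).
\]
Integrating against $f_{j+1,k}\,d\sigma_{j+1}$ and using Fubini's theorem, we get \eqref{orthj} for $j+1$.

Suppose that $\Psi_j$ vanishes at $M\ge0$ distinct positive points $y_i$. Partial fractions and \eqref{orthj} give
\begin{equation}\label{orthM}
\int t^l\,\Psi_{j-1}(t)\,\frac{d\sigma_j(t)}{\prod_i(t+y_i)}=0,\qquad l<M+n_j .
\end{equation}
So $\Psi_{j-1}$ either changes sign at least $M+n_j$ times or vanishes on $\supp\sigma_j$. In both cases it has at least $M+n_j$ positive zeros. Descending from $j=m$, we find that $\Psi_{j-1}$ has at least $N_j$ positive zeros. If $\Psi_0\not\equiv0$, equality holds for $j=1$, and hence for every $j$. This proves (a).

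The lower bound on the number of zeros of $\Psi_0$ needs only $|\bn|$ points in $\supp\sigma_1$. Take for $\sigma_1$ a sum of $|\bn|$ unit masses at distinct points $x_i$. Then no nonzero polynomial of degree less than $|\bn|$ satisfies \eqref{orth}. So the square matrix of the values of the functions $x^lf_k$, $l<n_k$, at the points $x_i$ is nonsingular. This is (c).

For (b), put $h_j(x)=\Psi_{j-1}(x)Q_{j-1}(-x)/Q_j(x)$. The orthogonality is \eqref{orthM} with $M=N_{j+1}$. Apply it to the polynomials in $t$
\[
\frac{Q_{j+1}(-t)-Q_{j+1}(x)}{x+t}\qquad\text{and}\qquad\frac{Q_j(t)-Q_j(-x)}{x+t}.
\]
This gives
\[
h_{j+1}(x)=\int\frac{Q_j^2(t)\,h_j(t)}{Q_{j-1}(-t)Q_{j+1}(-t)}\,\frac{d\sigma_j(t)}{x+t},
\]
and the form of $h_j$ follows by induction. \hfill$\Box$

\medskip

With a view to Section 6, we work under a weaker form of (II). Put
\[
\Lambda_k(\sigma)=\min\Big\{\int\frac{r^2\,d\sigma}{(1+x)^{2k+2}}:\ \deg r\le k,\ r(-1)=1\Big\}.
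\]
The minimizer is orthogonal to the polynomials of degree less than $k$ with respect to $(1+x)^{-2k-1}d\sigma$, so it has $k$ positive zeros. Condition (II) is the case $k=0$ of the following.
\begin{itemize}
\item[(II$'$)] For some fixed $k$, we have $\Lambda_k((1+x)^K\sigma_{1,n})\le e^{Cn}$, and $\Lambda_k(\sigma_{j,n})\le e^{Cn}$ for $j\ge2$.
\end{itemize}

{\bf Proof of Theorem \ref{main} for decreasing $\bn$, under (I) and (II$'$).} Pass to a subsequence along which $\nu_n(Q_j)\to\nu_j$ on $[0,\infty]$ for all $j$. Then $|\nu_j|=\theta_j$. Put $\nu_0=\nu_{m+1}=0$.

By Lemma \ref{second}, $Q_j$ is orthogonal with respect to a measure $\mu_{j,n}$ of the form \eqref{mu}, with $R_n=Q_{j-1}Q_{j+1}$ and $h_n=h_j/h_j(1)$. The bounds on $h_n$ hold because $(1+t)/(x+t)$ lies between $1$ and $1/x$. The number $2N-M$ equals $K$ for $j=1$, and it equals $n_j-n_{j-1}\le0$ for $j\ge2$. Thus (II$'$) implies \eqref{tailhyp}, and Proposition \ref{tails} gives
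\[
2\ell_{\nu_j}(s)-\ell_{\nu_{j-1}}(s)-\ell_{\nu_{j+1}}(s)\le C,\qquad j=1,\dots,m,\quad s\in\R .
\]
The sequence $\ell_{\nu_j}(s)-Cj(m+1-j)/2$ is then convex in $j$ and vanishes at $j=0$ and $j=m+1$. Hence it is nonpositive. Letting $s\to\pm\infty$, we obtain
\begin{equation}\label{logmom}
\int|\log y|\,d\nu_j(y)<\infty,\qquad j=1,\dots,m .
\end{equation}
In particular, no mass is lost at $0$ or $\infty$, and $\U^{\nu_j}-U^{\nu_j}$ is a constant.

Proposition \ref{local} now shows that $\nu_j\le\tau_j$ and that $\vec\nu$ satisfies \eqref{EL} with finite constants $w_j$. By \eqref{logmom}, the functions $U^{\nu_{j\pm1}}(-x)\le U^{\nu_{j\pm1}}(0)$ are bounded above. So $2U^{\nu_j}+\varphi_j$ is bounded above on $\supp\nu_j$. Since $\varphi_j$ is bounded below and $I(\nu_j)>-\infty$, both $I(\nu_j)$ and $\int\varphi_j\,d\nu_j$ are finite. Thus $\vec\nu\in\mathfrak M$ and $J(\vec\nu)<\infty$.

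Let $\vec\mu\in\mathfrak M$ with $J(\vec\mu)<\infty$, and put $\eta_j=\mu_j-\nu_j$. Then
\[
J(\vec\mu)-J(\vec\nu)=\sum_{j:\,\theta_j>0}\int(W_j^{\vec\nu}-w_j)\,d\eta_j+\frac12\sum_{j=0}^mI(\eta_j-\check\eta_{j+1}).
\]
The first sum is nonnegative. Indeed, $\nu_j$ vanishes where $W_j^{\vec\nu}>w_j$, and $\nu_j=\tau_j\ge\mu_j$ where $W_j^{\vec\nu}<w_j$. For the second sum we use \cite[Theorem 2.5]{CKL}: the difference of two measures with equal masses, finite energies and finite logarithmic moments has nonnegative energy, which is zero only if the measures coincide. Hence $J(\vec\mu)>J(\vec\nu)$ unless $\vec\mu=\vec\nu$.

So $\vec\nu$ is the unique minimizer. As the subsequence was arbitrary, the whole sequence converges. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{root} for decreasing $\bn$, under (I), (II$'$) and (III).} Here $d\mu_{1,n}=d\sigma_{1,n}/|Q_2^*(-x)|$. By Lemma \ref{lower}, there is a compact interval $O$ such that, for large $n$,
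\begin{equation}\label{bulk}
\int_O(Q_1^*)^2\,d\mu_{1,n}\ge e^{-Cn}.
\end{equation}
By the weak convergence just proved, for some $Y$ and all large $n$ at most $\varepsilon n/2$ zeros of $Q_2$ exceed $Y$. Hence $|Q_2^*(-x)|\ge(x/(1+Y))^{N_2-\varepsilon n/2}$ for $x\ge1+Y$. Since $2N_1-N_2=K$, condition (III) gives
\begin{equation}\label{far}
\int_X^\infty x^{2N_1}\,d\mu_{1,n}\le e^{Cn}X^{-\varepsilon n/2},\qquad X\ge1+Y .
\end{equation}
Let $b$ be the largest zero of $Q_1$, and suppose that it exceeds $1+Y$ and $\max O$. Orthogonality to $Q_1/(x-b)$ yields
\[
\frac{e^{-Cn}}b\le\int_0^b\frac{(Q_1^*)^2}{b-x}\,d\mu_{1,n}=\int_b^\infty\frac{(Q_1^*)^2}{x-b}\,d\mu_{1,n}\le\frac1b\int_b^\infty x^{2N_1}d\mu_{1,n}.
\]
By \eqref{far}, $b$ is bounded. The $n$th root asymptotics now follow from the weak convergence. \hfill$\Box$

\section{Proof of Theorems \ref{main} and \ref{root}: arbitrary multi-indices}

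\subsection{A rank-one perturbation}
Let $\sigma$ have infinite support, let $S=T_\sigma1$ be finite, and let $a>0$. The function $S/(1+aS)$ is holomorphic off $(-\infty,0]$ and maps the upper half-plane to the lower one. It is positive and bounded on $(0,\infty)$, and it tends to $0$ at $+\infty$. By \cite[Theorem A.4]{KN}, it is the Stieltjes transform of a positive measure on $(0,\infty)$. We may therefore define $G$ and $\tilde\sigma$ by
\[
G=\frac{1+aS}{1+aS(1)},\qquad T_{\tilde\sigma}1=(1+aS(1))^2\,\frac{S}{1+aS}.
\]
The measure $\tilde\sigma$ has infinite support, because $S$ is not rational. Taking divided differences, we get
\begin{equation}\label{kernel}
G(z)G(w)\int\frac{d\tilde\sigma(x)}{(z+x)(w+x)}=\int\frac{d\sigma(x)}{(z+x)(w+x)} .
\end{equation}
The functions $(z+x)^{-1}$ span dense subspaces of $L^2(\sigma)$ and $L^2(\tilde\sigma)$. So there is a unitary operator $V:L^2(\sigma)\to L^2(\tilde\sigma)$ with
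\[
V(z+x)^{-1}=G(z)(z+x)^{-1}.
\]
This operator is standard in the theory of rank-one perturbations; see \cite{LT}.

Moreover, $G(z)$ is an average of the functions $(1+x)/(z+x)$, $0<x\le\infty$. Hence $G(z)$ lies between $1$ and $1/z$ for $z>0$, and $1/2\le|G(\pm i)|\le2$.

\begin{lemma}\label{invariance}
{\rm(a)} $\Lambda_k(\tilde\sigma)=\Lambda_k(\sigma)$.

{\rm(b)} Let $\Delta\subset\inte\Delta'$, $|\Delta'|\le1$ and $k\ge1$. There is a constant $C$, depending only on $\Delta$ and $\Delta'$, such that
\[
E_{k+1}(\tilde\sigma,\Delta)\le CE_k(\sigma,\Delta'),\qquad E_{k+1}(\sigma,\Delta)\le CE_k(\tilde\sigma,\Delta').
\]

{\rm(c)} If $(\sigma_n)$ is regular with data $(\varphi,\tau)$, then so is $(\tilde\sigma_n)$, for any choice of the parameters $a=a_n$.
\end{lemma}

{\bf Proof.} (a) The number $\Lambda_k(\sigma)$ is the squared distance in $L^2(\sigma)$ from $(1+x)^{-k-1}$ to the span of $(1+x)^{-l}$, $1\le l\le k$. Differentiate the definition of $V$ at $z=1$. This shows that $V$ acts on these powers triangularly, with diagonal entries $G(1)=1$.

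(b) Write $\widehat\alpha(\zeta)=\int(x-\zeta)^{-1}d\alpha(x)$. Put
\[
b=\frac a{1+aS(1)},\qquad \alpha=b\sigma,\qquad \beta=b\tilde\sigma,\qquad F(\zeta)=G(-\zeta).
\]
The triple $(F,\alpha,\beta)$ has three properties:
\begin{itemize}
\item $F-\widehat\alpha$ and $-1/F-\widehat\beta$ are real constants;
\item $1/2\le|F(i)|\le2$;
\item for every $g\in L^2(\alpha)$ there is $\tilde g\in L^2(\beta)$ of the same norm with $\widehat{g\alpha}=F\,\widehat{\tilde g\beta}$, namely $\tilde g=Vg$.
\end{itemize}
The triple $(-1/F,\beta,\alpha)$ has them too. So it suffices to deduce from them that $E_{k+1}(\beta,\Delta)\le CE$, where $E=E_k(\alpha,\Delta')$.

We first dispose of two cases. Since $\int(1+x^2)^{-1}d\beta\le2$, we have $\beta(\Delta)\le C$, which settles the case $E>1/4$. If $E=0$, then $F$ is meromorphic across $\inte\Delta'$ with at most $k$ poles there. It then has at most $k+1$ zeros there, so $E_{k+1}(\beta,\Delta)=0$.

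Now let $0<E\le1/4$. Let $q$ be the $k$th monic orthogonal polynomial of $\alpha'=\alpha|_{\Delta'}$. Let $\alpha_k$ be the $k$-point Gauss quadrature measure of $\alpha'$, and put $F_k=F-\widehat{\alpha'}+\widehat{\alpha_k}$. Exactness of the quadrature gives
\[
q\,(F-F_k)=\widehat{q\alpha'},\qquad q^2(F-F_k)=\widehat{q^2\alpha'} .
\]
By the second identity, $|F(i)-F_k(i)|\le E$, so $|F_k(i)|\ge1/4$. The function $A=qF_k$ is holomorphic across $\inte\Delta'$. With $g=q1_{\Delta'}$, the first identity reads
\[
A\cdot(-1/F)=-q+\widehat{\tilde g\beta}.
\]
By Stieltjes inversion, $A=\tilde g$ holds $\beta$-a.e.\ on $\inte\Delta'$. Therefore
\begin{equation}\label{A}
\int_\Delta A^2\,d\beta\le\|g\|^2_{L^2(\alpha)}=E .
\end{equation}

The function $F_k$ maps the upper half-plane to itself, so it has the exponential representation \cite{AD}
\[
F_k(\zeta)=|F_k(i)|\exp\int_\R\Big(\frac1{x-\zeta}-\frac x{1+x^2}\Big)\xi(x)\,dx,\qquad \xi(x)=\frac1\pi\arg F_k(x+i0)\in[0,1].
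\]
On $\Delta'$, the function $\xi$ is the indicator of the set $\{F_k<0\}$. Each component of this set runs from a pole of $F_k$ to the next zero, except that the first may begin, and the last may end, at an endpoint of $\Delta'$.

Let $q_1$ be the monic polynomial whose zeros are those of $F_k$ in $\inte\Delta'$, so that $\deg q_1\le k+1$. The exponential of the integral over $\Delta'$ equals $q_1/q$ times a factor whose modulus is bounded above and below on $\Delta$. The integral over $\R\setminus\Delta'$ is bounded on $\Delta$. These bounds depend only on the two intervals. Hence $|A|\ge c|q_1|$ on $\Delta$, and \eqref{A} gives $E_{k+1}(\beta,\Delta)\le\int_\Delta q_1^2\,d\beta\le CE$.

(c) The number $E_k(\sigma,\Delta)$ vanishes exactly when $\Delta$ contains at most $k$ points of $\supp\sigma$. So (R1) follows from (b), since a locally finite constraint has no atoms. For (R2), let $0<\kappa<\tau(\Delta)$. Take $\Delta_-\subset\inte\Delta$, $\Delta\subset\inte\Delta_+$ and $0<\kappa_-<\kappa<\kappa_+<\tau(\Delta_-)$. By (b), for large $n$,
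\[
C^{-1}E_{[\kappa_+n]}(\sigma_n,\Delta_-)\le E_{[\kappa n]}(\tilde\sigma_n,\Delta)\le CE_{[\kappa_-n]}(\sigma_n,\Delta_+).
\]
Apply (R2) to the outer terms, and let $\Delta_\pm\to\Delta$ and $\kappa_\pm\to\kappa$. \hfill$\Box$

\subsection{Sorting the multi-index}
Fix $1\le i<m$ and $a>0$, and form $G$ from $\sigma=\sigma_{i+1}$. Let $\vec\sigma^a$ be obtained from $\vec\sigma$ by the replacement
\[
(\sigma_i,\sigma_{i+1},\sigma_{i+2})\ \longmapsto\ (G\sigma_i,\tilde\sigma_{i+1},G\sigma_{i+2}),
\]
where the last entry is omitted if $i+1=m$. The function $G$ is a positive multiple of $1+aT_{\sigma_{i+1}}1$, and $G\,T_{\tilde\sigma_{i+1}}1$ is a positive multiple of $T_{\sigma_{i+1}}1$. By \eqref{kernel} and Tonelli's theorem,
\[
G\,T_{\tilde\sigma_{i+1}}T_{G\sigma_{i+2}}g=T_{\sigma_{i+1}}T_{\sigma_{i+2}}g\qquad\text{for }g\ge0 .
\]
Hence, up to positive constants, and up to the common factor $1/G$ when $i=1$, the functions of the new system are
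\begin{equation}\label{newf}
f_i^a=f_i+af_{i+1},\qquad f_k^a=f_k\quad(k\ne i).
\end{equation}
Up to positive constants, $s_i^a=s_i+as_{i+1}$ and $s_k^a=s_k$ for $k\neq i$. In particular, $\vec\sigma^a$ satisfies the standing assumptions of Section 1.

Suppose that $n_i<n_{i+1}$, and let $\bn'$ be $\bn$ with these two entries exchanged. Then $\bn'$ has the same $K$ and one inversion fewer, an inversion being a pair $j<k$ with $n_j<n_k$. By \eqref{newf}, the forms associated with $(\vec\sigma^a,\bn')$ are exactly the functions
\begin{equation}\label{forms}
\sum_{k=1}^ma_kf_k+a^{-1}a_{i+1}f_i,\qquad \deg a_k<n_k ,
\end{equation}
divided by $G$ when $i=1$. As $a\to\infty$, the functions \eqref{forms} tend to the forms associated with $(\vec\sigma,\bn)$.

The next lemma gives a short proof of the normality established in \cite{FL1,FL2}, with no moment conditions on $\sigma_2,\dots,\sigma_m$.

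\begin{lemma}\label{normal}
For every $\bn$, the polynomial $Q_\bn$ exists, is unique, and has its zeros in $[0,\infty)$. If $n_i<n_{i+1}$, it is the limit as $a\to\infty$ of the polynomial associated with $(\vec\sigma^a,\bn')$.
\end{lemma}

{\bf Proof.} We first extend Lemma \ref{second}(c) to all $\bn$, by induction on the number of inversions. Let $g$ be a form whose coefficients are not all zero. It is analytic, and $g\not\equiv0$ by Lemma \ref{second}(c) for the multi-index with all entries equal to $\max n_j$.

Suppose that $g$ has $|\bn|$ distinct positive zeros. Choose a sign so that, for small $\varepsilon>0$, at least half of the zeros of even order among them split in two when $g$ is replaced by $g\pm\varepsilon f_1$. The zeros of odd order persist, so this form has at least $|\bn|$ sign changes. For large $a$, so does the corresponding function \eqref{forms}. This contradicts the induction hypothesis.

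Let $g_1,\dots,g_{|\bn|}$ be the functions $x^lf_k$, $l<n_k$. By what we have proved, the product $\det[g_u(x_v)]\det[x_v^{u-1}]$ has a strict constant sign on tuples of distinct positive points. By Andr\'eief's identity, $\det[\int x^{v-1}g_u\,d\sigma_1]\ne0$. So the linear system \eqref{orth} for a monic polynomial of degree $|\bn|$ is nonsingular.

By \eqref{forms}, this system is the limit of the corresponding system for $(\vec\sigma^a,\bn')$. This gives the last assertion, and the location of the zeros follows by induction. \hfill$\Box$

\medskip

{\bf End of the proof of Theorems \ref{main} and \ref{root}.} We prove both theorems with (II$'$) in place of (II). After splitting the sequence into finitely many subsequences, we may assume that the relative order of $n_1,\dots,n_m$ does not depend on $n$. We use induction on the number of inversions. The case of no inversions was settled in Section 5.

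Let $n_i<n_{i+1}$. By Lemma \ref{normal}, we can choose $a_n$ so large that the ordered zeros of the polynomials associated with $(\vec\sigma_n,\bn)$ and $(\vec\sigma_n^{a_n},\bn')$ differ by less than $1/n$. The numbers $\theta_j$ are the same for both sequences. It remains to check that the new sequence satisfies the hypotheses with the same data.

Condition (I) is preserved by Lemma \ref{invariance}(c), and because $G$ is bounded above and below on compact sets, uniformly in $n$. Condition (III) is preserved because $G\le1$ on $[1,\infty)$. For (II$'$), replace $r(x)$ by $-xr(x)$ in the definition of $\Lambda_k$ and use $x^2G(x)\le(1+x)^2$. This gives
\[
\Lambda_{k+1}(G\mu)\le\Lambda_k(\mu),\qquad \Lambda_{k+1}(\mu)\le\Lambda_k(\mu)
\]
for every measure $\mu$ involved. Together with Lemma \ref{invariance}(a), these inequalities give (II$'$) with $k+1$ in place of $k$. The induction hypothesis completes the proof. \hfill$\Box$

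\section{Proof of Corollary \ref{two} and Proposition \ref{never}}

{\bf Proof of Corollary \ref{two}.} (a) By (iv) and Proposition \ref{criteria}(a), the sequence $(\sigma_{1,n})$ is regular with data $(\varphi,\infty)$, and $\varphi$ is bounded below. Since $K\le4n$ and $\alpha<1$, condition (iv) also gives (III) and the first part of (II). Next,
\begin{equation}\label{sum}
\int\frac{d\sigma_{2,n}(t)}t=d_n\sum_k\frac{\beta_k}{t_k}=e^{o(n)}.
\end{equation}
This gives the second part of (II). With (ii), it also shows that the masses of the nodes in $\Delta$ are $e^{o(n)}$.

By (i), the measure $\tau$ has a locally bounded density, so it is a constraint. Also by (i), the pairs with $|\xi-\xi'|<\delta$ contribute $O(\delta\log(1/\delta))$ to the sum in \eqref{rakh}, so \eqref{rakh} holds. By Proposition \ref{criteria}(b), the sequence $(\sigma_{2,n})$ is regular with data $(0,\tau)$. Finally, $\theta_2\le1<|\tau|$. So Theorems \ref{main} and \ref{root} apply.

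(b) We keep the notation of Section 5, with $h_2=T_{\rho_n}1$, and put $c_j=\int\log(1+y)\,d\lambda_j$. The zeros of $Q_1$ are bounded, so $\frac1n\log|Q_1(-1)|\to c_1$. By lower semicontinuity,
\[
e_n:=\tfrac1n\log|Q_2(-1)|-c_2\ge-o(1).
\]
By \eqref{bulk} and \eqref{far}, there is a fixed $X$ with $\rho_n((0,X])\ge A_n/2$ for large $n$. Hence
\[
h_2(1)\ge\frac{A_n}{2(1+X)},\qquad h_2(t)\le\frac{A_n}t .
\]

Among monic polynomials of degree $n$, the polynomial $Q_2$ minimizes the integral defining $B_n$. Compare it with $t^n$, and use $|Q_1(-t)|\ge t^{2n}$ and \eqref{sum}. This gives $B_n\le A_ne^{o(n)}$. On the other hand,
\[
B_n=h_2(1)\,\frac{|Q_2(-1)|^2}{|Q_1(-1)|}\int(Q_2^*)^2\,d\mu_{2,n}.
\]
Apply Lemma \ref{lower} at a point of $\supp(\tau-\lambda_2)$, where $W_2^{\vec\lambda}=0$ by \eqref{w20}. We get
\[
\tfrac1n\log(B_n/A_n)\ge2e_n-o(1).
\]
Therefore $e_n\to0$ and $(B_n/A_n)^{1/n}\to1$. The first of these limits, together with $\frac1n\log|Q_2^*|\to-\U^{\lambda_2}$, gives the $n$th root asymptotics of $Q_2$.

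It remains to estimate
\[
A_n=\frac{|Q_1(-1)|^2}{|Q_2(-1)|}\int(Q_1^*)^2\,d\mu_{1,n}.
\]
Take $x_0\in\supp\lambda_1$, so that $W_1^{\vec\lambda}(x_0)=w_1$. Lemma \ref{lower} gives $\liminf\frac1n\log A_n\ge-w_1$. For the upper bound, use \eqref{key} with $k=0$ and a short interval $\Delta$ around $x_0$:
\[
\int(Q_1^*)^2d\mu_{1,n}\le2(1+X)^2\int\frac{(Q_1^*)^2}{|q^*|}\,d\mu_{1,n}\le4(1+X)^2\mu_{1,n}(\Delta)\max_\Delta\frac{(Q_1^*)^2}{|q^*|}.
\]
Bound $\mu_{1,n}(\Delta)$ by (iv) and the maximum by \eqref{descent}. Shrinking $\Delta$ to $x_0$ and then letting $L\to\infty$, we get $\limsup\frac1n\log A_n\le-w_1$. \hfill$\Box$

\medskip

{\bf Proof of Proposition \ref{never}.} Since $|\lambda_1|=2|\lambda_2|$,
\[
W_2^{\vec\lambda}(t)=\int\log\Big(1+\frac yt\Big)d\lambda_1(y)-2\int\log\Big|1-\frac yt\Big|\,d\lambda_2(y).
\]
The integral $\int_0^\infty\log|1-y/t|\,t^{-1/2}dt$ is zero, and the integral of the absolute value of its integrand is $C\sqrt y$. Suppose that $\int\sqrt y\,d\lambda_2<\infty$. By Fubini's theorem, the second term above then contributes nothing to $\int_0^\infty W_2^{\vec\lambda}(t)\,t^{-1/2}dt$. The first term is positive, so this integral is positive. This contradicts \eqref{w20}. \hfill$\Box$

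\end{document}
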